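\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\ft}{\mathfrak t}
\newcommand{\e}{\epsilon}

\title{Ambitoric $4$-orbifolds: a classification of completions\\ for an arbitrary conformal factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the orbifolds obtained by completing an ambitoric $4$-manifold with respect to any invariant metric in its conformal class. Dixon treated regular ambitoric structures and a finite-dimensional family of metrics, and we remove both restrictions. Every completion is an open subset of a canonical orbifold, built from the free orbits by attaching six explicit local models. In the compact case the free orbits lie over a coordinate rectangle, and we give necessary and sufficient conditions on its sides. The closed manifolds which occur are $S^4$, $\mathbb{CP}^2$, the Hirzebruch surfaces and $S^1\times S^3$. As an application, we find all complete oriented $4$-manifolds with a generic Killing $2$-form.
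\end{abstract}
\tableofcontents

\section{Introduction}

The Riemannian Kerr metrics, the Fubini--Study metric and the round metric on $S^4$ have a feature in common. On a dense open set, each is conformal to two toric K\"ahler metrics $g_\pm$ of opposite orientations. Apostolov, Calderbank and Gauduchon \cite{ACG1} call such a pair \emph{ambitoric}. They showed that it is locally determined by two functions $A(x)$, $B(y)$ and by one of five types: product, Calabi, parabolic, hyperbolic or elliptic. The last three types are called \emph{regular}.

The sphere shows that neither K\"ahler metric need extend over the space of interest. The global problem is therefore to describe the \emph{ambitoric completions}: the Riemannian orbifolds $(M,g)$ which are Cauchy completions of an ambitoric manifold, for some metric $g$ in the conformal class that is invariant under the group $\T$. Compact orbifolds on which one of the K\"ahler metrics is smooth were studied in \cite{ACG2}. Dixon \cite{Dixon} introduced the general notion. His classification assumes that the structure is regular, that $\T$ is compact, and that $g$ is one of $g_\pm$, their geometric mean $g_0$, or one of the metrics $g_p$ with diagonal Ricci tensor. Its main conclusion \cite[Theorem 1.2]{Dixon} is that the free orbits embed in an \emph{ansatz space}, so that one chart $(x,y)$ and one pair $A,B$ describe all of them.

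The purpose of this paper is to solve the problem without these assumptions. The answer uses six kinds of \emph{model end}: edges, corners, folded corners, conical ends, funnels and flat ends. Each is given by explicit conditions on $A$ and $B$ in definition \ref{defModels}.

\begin{theorem}\label{thmAll}
The union $M^0$ of the two-dimensional orbits of an ambitoric completion is an ambitoric manifold on which $\T$ acts freely.

Let $N$ be any ambitoric manifold on which $\T$ acts freely. Filling in all its model ends gives a conformal orbifold $\hat N$. The completions with $M^0=N$ are exactly the pairs $(M,g)$, where $M$ is an invariant open set with $N\subseteq M\subseteq\hat N$ and $g$ is a complete invariant metric in the conformal class of $M$. Every such $M$ carries such a metric.
\end{theorem}

The manifolds $N$ are classified in proposition \ref{propDev}. The coordinates $(x,y)$ take values in a plane domain $\D$ which depends only on the type, and they fit together into a local diffeomorphism $\Phi:\tilde S\to\D$. Here $\tilde S$ is the orbit space $S=N/\T$, or a cyclic cover of it in the elliptic type. For a general $g$ the map $\Phi$ need not be injective (example \ref{exWild}). The next theorem identifies what is needed. We call a plane set \emph{orthoconvex} if it meets every horizontal and every vertical line in a connected or empty set.

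\begin{theorem}\label{thmEmbed}
For an ambitoric completion $(M,g)$, the following are equivalent.
\begin{itemize}
\item[(a)] The image of $\Phi$ lies in a connected orthoconvex open set $U\subseteq\D$ such that $g/g_0$ is bounded above on the preimage of each compact subset of $U$.
\item[(b)] $\Phi$ is an embedding with orthoconvex image.
\end{itemize}
In that case the image is $\Omega=U\cap(I\times J)$ for two open intervals $I,J$, and $A$ and $B$ are functions on $I$ and $J$. Moreover $M^0=\Omega\times\T$, except that in the elliptic type with $I=J=\R$ it may be a cyclic quotient of this space. Condition (a) holds if $g$ is $g_0$, $g_\pm$ or $g_p$. It holds for every $g$ if $M$ is compact.
\end{theorem}

For compact $M$ the classification becomes fully explicit. Conical ends, funnels and flat ends each collapse one or two sides of a rectangle to a single orbit.

\begin{theorem}\label{thmCompact}
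The compact ambitoric completions are exactly the orbifolds $\hat N$, with any invariant metric in the conformal class, where $N=I\times J\times\T$, the group $\T$ is compact, $I\times J\subseteq\D$, and:
\begin{itemize}
\item each of the four sides of $I\times J$ is an edge, or is collapsed by a conical end, a funnel or a flat end;
\item each point of $\partial\D$ at which two edges meet is a folded corner.
\end{itemize}
\end{theorem}

\begin{cor}\label{corManifolds}
A closed $4$-manifold is an ambitoric completion if and only if it is diffeomorphic to $S^4$, $\mathbb{CP}^2$, a Hirzebruch surface or $S^1\times S^3$.
\end{cor}

The manifold $S^1\times S^3$ carries an infinite-dimensional family of regular examples to which none of the metrics $g_0,g_\pm,g_p$ extends (example \ref{exHopf}). Our results are also new for those metrics, because the completability conditions stated in \cite[Theorem 1.1]{Dixon} need correcting in both directions (example \ref{exCorrect}).

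Finally we turn to Killing $2$-forms, or equivalently to their Hodge duals, the $*$-Killing forms. Gauduchon and Moroianu \cite{GM} showed that the generic ones give hyperbolic ambitoric structures, and Dixon \cite[Theorem 1.3]{Dixon} listed the diffeomorphism types of the compact examples. We determine the metrics, assuming only completeness.

\begin{theorem}\label{thmKilling}
The complete connected oriented Riemannian $4$-manifolds with a generic $*$-Killing $2$-form are exactly the completions of the metrics \eqref{eqKilling} which satisfy conditions (K1)--(K3) of section \ref{secKilling}.
\end{theorem}

Two tools make an arbitrary conformal factor manageable. The first is the pair of twistor forms associated with $g_\pm$ \cite{Pontecorvo,GM}. They extend over every completion, and their zeros control both $g/g_0$ and the geometry near the added points. The second is an elementary argument with staircase paths, which takes the place of the convexity theorem used in \cite{Dixon}. The language of edges, corners and folds is taken from \cite{Dixon}. Describing a non-compact toric space by a local embedding of its orbit space follows Karshon and Lerman \cite{KL}.

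\subsection{Ambitoric structures and model ends}

Throughout, $\T=\ft/2\pi\Lambda$, where $\dim\ft=2$ and $\Lambda$ is a discrete subgroup of any rank. Orbifolds have no singular strata of codimension one. Computations near a point are made in a uniformizing chart.

\begin{defn}
An \emph{ambitoric manifold} is a connected $4$-manifold with two conformally equivalent K\"ahler structures $(g_\pm,J_\pm,\omega_\pm)$ of opposite orientations, and an effective proper action of $\T$ which preserves both and has invariant moment maps $\mu^\pm$. Our convention is $K\lrcorner\,\omega_\pm=-d\mu^\pm_K$. We define $h>0$ and $g_0$ by $g_\pm=h^{\pm1}g_0$.

An \emph{ambitoric completion} is a Riemannian orbifold $(M,g)$ containing an ambitoric manifold $\mathring M$ as an open set of regular points, such that $g|_{\mathring M}$ is invariant and conformal to $g_0$, and the metric space $M$ is the Cauchy completion of $(\mathring M,g)$.
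\end{defn}

We write all five types in the single form
\begin{equation}\label{eqAnsatz}
\begin{gathered}
g_0=\frac{dx^2}{A}+\frac{dy^2}{B}+\frac{A\,\tau_1^2+B\,\tau_2^2}{(D_+D_-)^2},\\
\omega_\pm=\frac{dx\wedge\tau_1\pm dy\wedge\tau_2}{D_\pm^2},\qquad h=\frac{D_-}{D_+}.
\end{gathered}
\end{equation}
Here $\tau_1(y),\tau_2(x)\in\ft^*=\R^2$, and a pair $(m_1,m_2)$ also stands for the $1$-form $m_1dt_1+m_2dt_2$. We write $K_i=\partial/\partial t_i$. The data are as follows.

\begin{center}\small
\begin{tabular}{c|c|c|c}
 & product ($\e=0$) & Calabi ($\e=0$) & elliptic\\
 & hyperbolic ($\e=1$) & parabolic ($\e=1$) & \\ \hline
$D_+$ & $1+\e xy$ & $1$ & $\cos(x-y)$\\
$D_-$ & $1-\e xy$ & $x-\e y$ & $\sin(x-y)$\\
$\tau_1$ & $(1,-\e y^2)$ & $(1,y)$ & $(\cos2y,\frac12\sin2y)$\\
$\tau_2$ & $(-\e x^2,1)$ & $(\e,x)$ & $(\cos2x,\frac12\sin2x)$\\
$D_+\mu^+$ & $(x,y)$ & $(x+\e y,xy)$ & $(\sin(x+y),-\frac12\cos(x+y))$\\
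$D_-\mu^-$ & $(x,-y)$ & $-(1,y)$ & $-(\cos(x+y),\frac12\sin(x+y))$\\
$Q(\mu)$ & $1-4\e\mu_1\mu_2$ & $\mu_1^2-4\e\mu_2$ & $\mu_1^2+4\mu_2^2-1$
\end{tabular}
\end{center}

Let $\D=\{D_+>0,\ D_->0\}\subseteq\R^2$, keeping only the component $0<x-y<\pi/2$ in the elliptic type. This set is connected and orthoconvex. The table gives
\begin{equation}\label{eqTable}
\det(\tau_1,\tau_2)=D_+D_-,\qquad d\mu^\pm=\frac{\tau_1\,dx\pm\tau_2\,dy}{D_\pm^2},\qquad h^2=Q(\mu^+).
\end{equation}
The map $\mu^+$ is a diffeomorphism from $\D$ onto a component $\Delta$ of $\{Q>0\}$, except in the elliptic type. There it is a covering of $\Delta$, with deck group generated by $(x,y)\mapsto(x+\pi,y+\pi)$. Define $\nu_1(x),\nu_2(y)\in\ft$ by
$$\langle m,\nu_1\rangle=\det(m,\tau_2),\qquad\langle m,\nu_2\rangle=\det(\tau_1,m),$$
so that $\langle\tau_i,\nu_j\rangle=D_+D_-\delta_{ij}$.

By a \emph{change of conventions} we mean exchanging $+$ and $-$, reversing $J_\pm$, multiplying $g_\pm$ by constants, translating $\mu^\pm$, or changing the basis of $\ft$.

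\begin{theorem}[{\cite[Theorem 3 and sections 3.2, 5]{ACG1}}]\label{thmACG}
Near each point of a dense open set, and after a change of conventions, an ambitoric structure has one of the five forms \eqref{eqAnsatz}, with $(x,y)\in\D$ and positive functions $A(x)$, $B(y)$. Conversely, all such data define ambitoric structures.
\end{theorem}

In the regular types, the coordinates of \cite{ACG1} are our $(x,y)$, $(1/x,y)$ and $(\tan x,\tan y)$ in the parabolic, hyperbolic and elliptic cases, up to their order.

Each of the following substitutions carries a normal form to itself after a change of conventions. We call them, and their composites, \emph{symmetries}.
\begin{itemize}
\item Hyperbolic: $y\mapsto-y$. Elliptic: $(x,y)\mapsto(y+\pi/2,x)$. Calabi: $x\mapsto1/x$. These three exchange $+$ and $-$.
\item Parabolic: $(x,y)\mapsto(-y,-x)$. Product: exchanging $x$ and $y$, and affine changes of either variable.
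\end{itemize}

A \emph{box} is a product $I\times J\subseteq\D$ of open intervals, possibly unbounded, with positive smooth functions $A$ on $I$ and $B$ on $J$. A finite side $\{x=x_0\}$ is an \emph{edge} if $A$ extends smoothly to $x_0$ with a simple zero, and the \emph{normal} $2\nu_1(x_0)/A'(x_0)$ is a non-zero element of $\Lambda$. For a side $\{y=y_0\}$ we use $B$ and $2\nu_2(y_0)/B'(y_0)$. The interior of an edge lies in $\D$.

\begin{defn}\label{defModels}
The \emph{models} are the following regions, and their images under symmetries. Each comes with a reference metric $\hat g$.
\begin{enumerate}
\item \emph{Edge:} a box with a chosen edge. Here $\hat g=g_+$.
\item \emph{Corner:} a box with two edges meeting in $\D$. Here $\hat g=g_+$.
\item \emph{Folded corner} (regular types): a box with two edges meeting on the fold $\{D_-=0\}$. Let $z$ be a coordinate on the fold vanishing at the corner. Then $dx^2/A$ restricts to one half of the fold and $-dy^2/B$ to the other. We require that together they equal $dz^2/F(z)$, with $F$ smooth near $0$. Here $\hat g=g_+$.
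\item \emph{Conical end} (Calabi or parabolic type): a box $(R,\infty)\times J$, where both ends of $J$ are edges, $B$ is a quadratic polynomial with leading coefficient $-k$, and $A/x^2$ extends to a smooth function of $1/x$ with value $k$ at $0$. Here $\hat g=g_-$.
\item \emph{Funnel} (product type): a box $(R,\infty)\times J$ with $J$ and $B$ as in (4), where $s=\int_x^\infty dx/A$ is finite and $A^{-1/2}$ extends to a smooth odd function of $s$ with derivative $\sqrt k$ at $0$. Here $\hat g=g_0/A$.
\item \emph{Flat end} (product type): the region $\{x>0,\ y>0,\ x+y>R\}$, where $A=2x$, $B=2y$ and both axes are edges. Here $\hat g=g_0/(x+y)^2$.
\end{enumerate}
\end{defn}

To \emph{fill in} a model is to add a one-dimensional orbit for each interior point of its edges and, in (2)--(6), one further orbit. In (2) and (3) this orbit lies over the corner. In (4) and (5) it replaces the side $x=\infty$, and in (6) it replaces both infinite sides. It is a fixed point in (2), (4) and (6), and is one-dimensional in (3) and (5). We shall see that the result is an orbifold on which $\hat g$ is smooth.

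Folded corners appear in the orthotoric description of $\mathbb{CP}^2$ \cite{ACGT}. Filling a conical end is an instance of the conformal compactification of an ALE K\"ahler metric, as used in \cite{CLW}. The prototype of a funnel is the conformal equivalence $S^4\setminus S^1\cong H^2\times S^2$.

\section{Twistor forms and moment maps}

\subsection{Extension to the completion}

\begin{lemma}\label{lemExtend}
Let $V$ be a dense open subset of a Riemannian manifold. Suppose that, locally, any two points $b,c\in V$ are joined in $V$ by a path of length at most $2d(b,c)$. Then every section over $V$ which is parallel for a smooth connection on the whole manifold extends to a smooth parallel section.
\end{lemma}
\begin{proof}
In local coordinates the equation is $ds=-\Gamma s$. Integration along the given paths shows that $s$ is locally bounded and Lipschitz, and then that
$$s(c)-s(b)+\Gamma_b(c-b)s(b)=O\big(d(b,c)^2\big).$$
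This estimate passes to the continuous extension of $s$. The extension is therefore differentiable and solves the equation, so it is smooth.
\end{proof}

Let $(M,g)$ be an ambitoric completion. On $\mathring M$ write $g=f_\pm^2g_\pm$, so that
\begin{equation}\label{eqf}
g=f_+f_-\,g_0,\qquad h=f_-/f_+.
\end{equation}
The forms $\psi_\pm=f_\pm^3\omega_\pm$ have $g$-norm $\sqrt2f_\pm$. They are \emph{twistor forms} \cite{Pontecorvo,GM}, which means that
$$\nabla_X\psi_\pm=(\alpha_\pm\wedge X^\flat)_\pm$$
for some $1$-forms $\alpha_\pm$. This equation is conformally invariant. By \cite{Semmelmann} (see also \cite{ABM}), a twistor form together with certain of its first and second derivatives is a parallel section for a connection constructed from $g$. Killing fields and the volume form are also described by parallel sections.

Lemma \ref{lemExtend} applies first on the regular part of $M$, and then in each uniformizing chart, where the singular set has codimension at least two. So the orientation, the forms $\psi_\pm$ and the Killing fields extend smoothly to $M$. In particular $f_\pm$ are locally Lipschitz on $M$, and the $2$-jet of $\psi_\pm$ vanishes nowhere. Where $\psi_\pm\ne0$, the K\"ahler structure $(g_\pm,\omega_\pm)$ extends. So does $\mu^\pm$, since $d\mu_K^\pm=-K\lrcorner\,\omega_\pm$ makes $(\mu^\pm_K,1)$ a parallel section.

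The extended action is proper. Indeed, suppose that $a_j$ and $t_ja_j$ converge, and take $c\in\mathring M$. The sequence $t_jc$ is bounded and stays at a fixed distance from $M\setminus\mathring M$. It therefore subconverges in $\mathring M$, and so $t_j$ subconverges.

\begin{lemma}\label{lemZeros}
Let $a\in M$, let $r$ be the distance to its orbit, and let $G\subset SO(4)$ be the group of all lifts to the chart of elements of its stabilizer.
\begin{itemize}
\item[(a)] If the orbit has dimension two, then $G$ is trivial and $\psi_\pm(a)\neq0$.
\item[(b)] If it has dimension one, then $G=SO(2)$. If also $\psi_\pm(a)=0$, then $\alpha_\pm(a)$ is non-zero and tangent to the orbit, and $f_\pm=cr(1+O(r))$ with $c>0$.
\item[(c)] If $a$ is fixed, then $G$ is a maximal torus. If also $\psi_\pm(a)=0$, then in normal coordinates $w$ we have $\psi_\pm=|w|^6\iota^*\beta+O(|w|^3)$. Here $\iota(w)=w/|w|^2$, and $\beta\neq0$ is a constant form of the opposite duality. Hence $f_\pm=cr^2(1+O(r))$ with $c>0$.
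\end{itemize}
\end{lemma}
\begin{proof}
Let $a$ be a zero of $\psi=\psi_\pm$. If $\alpha(a)\ne0$, then $\nabla\psi$ has rank three at $a$, and $|\nabla_X\psi|=|\alpha\wedge X^\flat|/\sqrt2$. So the zero set is locally a curve tangent to $\alpha(a)$.

If $\alpha(a)=0$, then the quadratic Taylor term of $\psi$ is a non-zero twistor form on flat space. Inversion turns it into a twistor form whose coefficients are homogeneous of degree zero. This extends over the origin by lemma \ref{lemExtend}, so it is constant. We obtain the expansion in (c), and the zero is isolated.

The zero set is invariant, so it contains no two-dimensional orbit, and its isolated points are fixed. The group $G$ preserves $\psi_\pm$ and each Killing field in $\ft$. In case (a) it fixes the frame $K_i,J_+K_i$. In case (b) it fixes a vector and centralizes its one-dimensional Lie algebra in $\mathfrak{so}(3)$. In case (c) it contains and centralizes a maximal torus, which forces $\alpha_\pm(a)=0$. All the assertions follow.
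\end{proof}

Thus $M^0$ is an ambitoric manifold with a free action. It is connected because its complement has codimension at least two. In cases (b) and (c), the unit-speed rotations which generate $G$ are elements $n$, or $n_1,n_2$, of $\Lambda$. The point $a$ is regular if and only if $n$ is primitive, or $n_1,n_2$ is a basis of $\Lambda$.

\subsection{The developing map}

We next show that one normal form holds on all the free orbits. The proof uses the fact that $h^2$ is quadratic in the momenta, which was observed by Ovchinnikov \cite{Ov}.

\begin{prop}\label{propDev}
Let $N$ be an ambitoric manifold with a free action, and let $S=N/\T$. After a change of conventions, there is a type for which $\mu^+:S\to\Delta$ is a local diffeomorphism and \eqref{eqAnsatz} holds everywhere. Here $(x,y)$ are obtained from $\mu^+$ by the table, $dt=(dt_1,dt_2)$ is a flat connection on $N\to S$, and $A,B$ are positive functions on $S$ with
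$$dA\wedge dx=0,\qquad dB\wedge dy=0.$$
Conversely, a connected surface immersed in $\Delta$, two such functions and a flat principal $\T$-bundle define an ambitoric manifold.
\end{prop}
\begin{proof}
The orbits are Lagrangian for $\omega_\pm$, and the fields $K_i,J_\pm K_i$ form a commuting frame. So $\mu^\pm$ are local diffeomorphisms on $S$, the orthogonal complement of the orbits is a flat connection $dt$, the forms $J_\pm dt$ are closed, and $\omega_\pm=\langle d\mu^\pm\wedge dt\rangle$.

Define $L:S\to\operatorname{End}\ft^*$ by $d\mu^-=h^{-2}L\,d\mu^+$. In a normal form $L\tau_1=\tau_1$ and $L\tau_2=-\tau_2$, so
$$h^{\pm1}L=(\tau_1\otimes\nu_1-\tau_2\otimes\nu_2)/D_\pm^2.$$
Up to constant factors, the entries of this matrix are those of the symmetric product $\tau_1\tau_2/D_\pm^2$. By the table, for either sign, these entries and $h^{\pm2}$ are polynomials of degree at most two in $\mu^\pm$.

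This property survives changes of conventions. By theorem \ref{thmACG}, the third derivatives of $h^2$ and $hL$ with respect to $\mu^+$ vanish on a dense set, hence everywhere. Since $S$ is connected, each of $h^2$ and $hL$ is one polynomial in $\mu^+$ on all of $S$.

Adopt the conventions of one chart from theorem \ref{thmACG}. The two polynomials are then those of its type. As $Q(\mu^+)=h^2>0$, we have $\mu^+(S)\subseteq\Delta$, which defines $(x,y)$ locally. Now $h$ and $L$, and hence $\omega_\pm$, are given everywhere by the normal form.

The eigenspaces $\ker dy\cap\ker\tau_2$ and $\ker dx\cap\ker\tau_1$ of $\omega_+^{-1}\omega_-$ are orthogonal and $J_\pm$-invariant. So $g_0$ is diagonal in the coframe $dx,dy,\tau_1,\tau_2$. Compatibility with $\omega_+$ gives \eqref{eqAnsatz} for some positive functions $A,B$ on $S$. Up to an overall sign, $J_\pm dt=\nu_1(x)\,dx/A\pm\nu_2(y)\,dy/B$. Both forms are closed, which gives the conditions on $A$ and $B$. The converse follows from theorem \ref{thmACG}.
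\end{proof}

Let $\tilde S\to S$ be a component of the pull-back of the covering $\D\to\Delta$. The \emph{developing map} is $\Phi=(x,y):\tilde S\to\D$. A \emph{model end} of $N$ is an open subset of $\tilde S$ which $\Phi$ identifies, together with $A$ and $B$, with one of the models. It projects injectively to $S$, and the flat bundle over it is trivial.

\section{Classification of ambitoric completions}

Let $(M,g)$ be a completion and $S=M^0/\T$. The length of a curve in $S$ or $\tilde S$ means the length of its horizontal lift.

\subsection{A local-to-global principle}

\begin{lemma}\label{lemKey}
Let $\gamma:[0,1)\to\tilde S$ have finite length for both $g$ and $g_0$. Suppose that $x$ and $y$ are bounded along $\gamma$, and that $AB$ is bounded below by a positive constant. Then $\gamma$ converges in $\tilde S$.
\end{lemma}
\begin{proof}
The horizontal lift converges to some $a\in M$, and it suffices to show that $a\in M^0$. By \eqref{eqAnsatz}--\eqref{eqf},
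$$\det g(K_i,K_j)=AB\,(f_+/D_+)^4=AB\,(f_-/D_-)^4.$$
If $a\notin M^0$, the left side tends to zero. Since $D_\pm$ are bounded, $f_+(a)=f_-(a)=0$. Let $\rho$ be the distance from $a$. Then $f_+f_-\le C\rho^2$ near $a$, and so $g_0\ge g/(C\rho^2)$. The $g_0$-length of $\gamma$ is at least a positive multiple of $\int|d\rho|/\rho=\infty$, a contradiction.
\end{proof}

\begin{prop}\label{propGlobal}
Let $U\subseteq\D$ be open, connected and orthoconvex, and let $S'$ be a component of $\Phi^{-1}(U)$. Suppose that $g/g_0$ is bounded on the part of $S'$ over each compact subset of $U$. Then $\Phi$ maps $S'$ diffeomorphically onto $U\cap(I\times J)$, where $I=x(S')$ and $J=y(S')$. On $S'$ we have $A=A(x)$ and $B=B(y)$.
\end{prop}
\begin{proof}
We first show that rectangles lift. Let $[x_0,x_1]\times[y_0,y_1]\subset U$, and suppose that the union of two adjacent sides, say the bottom and the left, has been lifted to $S'$. Push the lifted bottom side along the flow of $\partial_y$. While this flow exists, $A$ takes the values it has on the bottom side and $B$ takes values it has on the left side. So both stay between positive constants. If the flow exists on the whole side for all times less than $T\le y_1-y_0$, then it exists for time $T$ by lemma \ref{lemKey}, and for slightly longer by compactness. Hence the lift extends to the rectangle.

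Call a path made of finitely many horizontal and vertical segments a \emph{staircase}. Join two points of $S'$ by a staircase with the least possible number of segments. Its segments alternate, since consecutive parallel ones can be merged.

Suppose that two successive horizontal segments have opposite directions. Cut the longer to the length of the shorter. With the vertical segment between them, they project to three sides of a rectangle. This rectangle lies in $U$ by orthoconvexity, so it lifts, and by uniqueness of path lifting the lift contains all three sides. Replacing them by the fourth side reduces the number of segments, which is impossible. So $x$ is monotone along the staircase, and likewise $y$.

Consequently two points with the same value of $x$ lie on one vertical segment. This shows that $\Phi$ is injective on $S'$ and that $A=A(x)$. Similarly $B=B(y)$.

The same argument joins any two points of $U$ by a monotone staircase in $U$. Hence $W=U\cap(I\times J)$ is connected. If $\Phi(S')\ne W$, there is a segment in $W$ of which only the final point lies outside $\Phi(S')$. Its lift satisfies the hypotheses of lemma \ref{lemKey}, so it converges in $S'$. This is a contradiction.
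\end{proof}

\begin{proof}[Proof of theorem \ref{thmEmbed}]
If (a) holds, proposition \ref{propGlobal} with $S'=\tilde S$ gives (b) and the description of $\Omega$, $A$ and $B$. If (b) holds, take $U$ to be the image. The open set $\Omega$ is contractible, since it projects onto $I$ with intervals as fibres. So the flat bundle over it is trivial. If $\tilde S\neq S$, then $\Omega$ is invariant under a non-zero multiple of the translation $(\pi,\pi)$, and $I=J=\R$.

If $M$ is compact, then $g/g_0=f_+f_-$ is bounded and we may take $U=\D$. The same choice works for $g_0$ and $g_\pm=h^{\pm1}g_0$. Each $g_p$ has the form $\ell^{-2}g_+$ for an affine function $\ell$ of $\mu^+$. By \eqref{eqTable}, $\ell$ is monotone on horizontal and vertical lines in $\D$. So the components of $\{\ell\neq0\}$ are orthoconvex, and one of them serves as $U$.
\end{proof}

The polygonal shape found in \cite{Dixon} can be read off as well. For $g_0$ and $g_\pm$, a segment which approaches $\partial\D$ transversally inside $I\times J$ has finite length. The same holds for $g_p=D_+D_-\,p^{-2}g_0$ away from the zeros of $p=D_+\ell$. By lemma \ref{lemKey}, the boundary of $\Omega$ therefore lies in the sides of $I\times J$ and in $\{p=0\}$, and the moment maps send these to lines.

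\subsection{Asymptotic analysis}\label{secLocal}

Fix $a\in M\setminus M^0$. We show that the free orbits near $a$ form a model end whose reference metric is smooth at $a$. We also show that every model can be filled in smoothly. A neighbourhood of the orbit of $a$ is then isomorphic to the filled model. Indeed, the identification of the free parts lifts to the charts, which are determined by the normals. It is an isometry for $\hat g$, so it extends smoothly by the Myers--Steenrod theorem.

If $\psi_\pm(a)\ne0$, then $g_\pm$ is a smooth toric K\"ahler metric near $a$. As recalled in the appendix, $\mu^\pm$ identifies the nearby orbit space with a piece of a half-plane or quadrant $C$. Smoothness is then equivalent to the boundary conditions of lemma \ref{lemToric} for the Gram matrix of the Killing fields,
\begin{equation}\label{eqH}
H_\pm=\frac{A\,\tau_1^2+B\,\tau_2^2}{D_\pm^3D_\mp}.
\end{equation}

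\subsubsection{Edges and corners}

\begin{lemma}\label{lemEdge}
If neither of $\psi_\pm$ vanishes at $a$, then $a$ lies on an edge or at a corner. Conversely, $g_+$ and $g_-$ are smooth on the filled models (1) and (2).
\end{lemma}
\begin{proof}
We have $\mu^+(a)\in\Delta$, so $(x,y)$ are smooth coordinates near $\mu^+(a)$. By \eqref{eqH}, $H_+$ is smooth on $C$ exactly when $A$ and $B$ are.

On an open boundary segment of $C$ with normal $n$, the matrix $H_+$ has rank one. So exactly one of $A,B$ vanishes along it, say $A$. The condition $H_+(n,\cdot)=0$ says that $\langle\tau_2,n\rangle=0$. By \eqref{eqTable}, the segment is then a level set $\{x=x_0\}$, and $n=c\,\nu_1(x_0)$. Along it,
$$dH_+(n,n)=c^2h\,A'(x_0)\,dx,\qquad 2\,d\mu^+_n=2ch\,dx.$$
So the remaining boundary condition is $c=2/A'(x_0)$. The two sides of a quadrant are transverse, so one is a level set of $x$ and the other of $y$. These computations also prove the converse for $g_+$, and $g_-=h^{-2}g_+$ with $h$ smooth and positive.
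\end{proof}

In particular, edges and their normals (up to sign) do not depend on the coordinates in which \eqref{eqAnsatz} is written.

\subsubsection{Folds}

Suppose that exactly one of $\psi_\pm$ vanishes at $a$. Then $h$ tends to $0$ or $\infty$, which excludes the product type. After a symmetry, we are in the situation of one of the next two lemmas.

\begin{lemma}
If the type is regular and $\psi_-(a)=0\ne\psi_+(a)$, then $a$ lies at a folded corner. Conversely, $g_+$ is smooth on the filled model (3).
\end{lemma}
\begin{proof}
The point $\mu^+(a)$ lies on the conic $\{Q=0\}$, along which $dQ\neq0$. If $a$ were fixed, lemma \ref{lemZeros} would give
$$Q(\mu^+)=h^2=O(r^4)=O\big(|\mu^+-\mu^+(a)|^2\big)$$
on a quadrant, and so $dQ=0$ at its vertex. Hence $C$ is a half-plane. It lies locally in $\{Q\ge0\}$, so its boundary is tangent to the conic.

Pass to the coordinates of \cite{ACG1}, translated so that this point is $x=y=0$, and with both signs reversed if necessary. Equations \eqref{eqAnsatz} and \eqref{eqTable} then hold with $D_-=x-y$, $D_+=q(x,y)$, $\tau_1=\tau(y)$ and $\tau_2=\tau(x)$, where $q$ is symmetric and positive near the origin. The functions $\sigma_1=x+y$ and $\sigma_2=xy$ are projective local coordinates on $\ft^*$, and the conic is $\sigma_1^2=4\sigma_2$. So $C$ is $\{\sigma_2\le0\}$, and its interior is $\{y<0<x\}$. Both sides of this box are edges by lemma \ref{lemEdge}.

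Put $F(z)=A(z)$ for $z\ge0$ and $F(z)=-B(z)$ for $z\le0$. Then
\begin{equation}\label{eqFold}
H_+=\frac{F(x)\tau(y)^2-F(y)\tau(x)^2}{(x-y)\,q(x,y)^3}.
\end{equation}
At the boundary point $(\sigma_1,\sigma_2)=(z,0)$ this equals $F(z)\tau(0)^2/(z\,q(z,0)^3)$. Since $H_+$ is smooth on $C$, so is $F$.

Conversely, let $F$ be smooth. Then \eqref{eqFold} is a smooth symmetric function of $(x,y)$, and hence a smooth function of $(\sigma_1,\sigma_2)$ \cite{Whitney}. The two edges have the same normal $2\nu_1(0)/F'(0)$. The boundary equations hold away from the origin by lemma \ref{lemEdge}, and at the origin by continuity. Finally $H_+\ne0$ there, because $F'(0)\neq0$.
\end{proof}

\begin{lemma}
If the type is Calabi or parabolic and $\psi_+(a)=0\ne\psi_-(a)$, then $a$ fills a conical end. Conversely, $g_-$ is smooth on the filled model (4).
\end{lemma}
\begin{proof}
Put $(\xi,\eta)=-\mu^-$, so that
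$$\xi=f_+/f_-,\qquad x=(1+\e\eta)/\xi,\qquad y=\eta/\xi.$$
Since $\xi$ is smooth at $a$, so is $f_+$. By lemma \ref{lemZeros}, $a$ is a fixed point and an isolated zero of $\xi$. Thus $C$ is a quadrant which meets $\{\xi=0\}$ only at its vertex. Its two sides are edges by lemma \ref{lemEdge}.

The level sets of $y$ are rays from $(0,0)$. Those of $x$ are parallel to $\{\xi=0\}$ if $\e=0$, and are rays from $(0,-1)$ if $\e=1$. After the parabolic symmetry if necessary, the vertex is $(0,0)$. The free orbits near $a$ then form a box $(R,\infty)\times J$, and both ends of $J$ are edges. Equation \eqref{eqH} becomes
\begin{equation}\label{eqCone}
\frac{H_-}{\xi}=\frac{A(x)}{x^2}(1+\e\eta)^2\,(1,y)^2+B(y)\,(\e\xi,1+\e\eta)^2,
\end{equation}
where the squares of pairs are symmetric products.

The matrix $H_-$ is smooth and vanishes at the vertex. So on each ray $\eta=y\xi$ the left side is smooth in $\xi$, equivalently in $1/x$, and its value at $\xi=0$ is an affine function of $y$. The $(1,1)$ entry shows that $A/x^2$ is smooth in $1/x$; let $k$ be its value at $0$. The $(2,2)$ entry shows that $ky^2+B(y)$ is affine. These are the conditions in (4).

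Conversely, assume them. Then $\xi^2B(\eta/\xi)$ is a polynomial, so \eqref{eqCone} shows that $\xi H_-$ extends smoothly to a neighbourhood of the origin in the plane. On $\xi=0$ it equals
$$k(1+\e\eta)^2(0,\eta)^2-k\eta^2(0,1+\e\eta)^2=0.$$
Hence $H_-$ is smooth. The boundary conditions hold on the two edges by lemma \ref{lemEdge}, and at the vertex by continuity.
\end{proof}

\subsubsection{Common zeros}

\begin{lemma}
If $\psi_+(a)=\psi_-(a)=0$ and the orbit of $a$ is one-dimensional, then this orbit fills a funnel. Conversely, $g_0/A$ is smooth on the filled model (5).
\end{lemma}
\begin{proof}
Let $n$ generate the isotropy, and let $K\in\ft$ have unit length at $a$. Use coordinates $(t,w)\in\R\times\R^3$, where $K=\partial_t$ and $w$ is a normal coordinate on a slice. Let $v$ be the area form of the unit sphere in $\R^3$, and $\theta$ the angle from the axis of $n$. By lemma \ref{lemZeros}, for some $c\neq0$ and a suitable orientation of the sphere,
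$$\omega_+=c\,(r^{-2}dt\wedge dr+v)+O(1/r),$$
with the error measured by $g$. Since $|n|=O(r)$, we obtain
$$d\mu^+_K=c\,d(1/r)+O(1/r),\qquad \mu_n^+=\text{const}\pm c\cos\theta+O(r).$$
So along rays into $a$ we have $|\mu^+_K|\to\infty$, while the limits of $\mu_n^+$ fill an interval.

On the other hand, $Q(\mu^+)=f_-^2/f_+^2$ has a finite limit at $a$. Regard $Q$ as a polynomial in $\mu_K^+$. If its degree were positive, its leading coefficient would vanish on that interval, which is impossible. So $Q$ depends only on $\mu_n^+$ and is constant on the interval. Thus $Q$ is constant and the structure has product type.

The fields $K_1,K_2$ are now orthogonal, and they are dependent at $a$. After a symmetry, $K_2(a)=0$. By the estimate above with $K$ a multiple of $K_1$, we may assume that $x\to+\infty$ at the orbit, monotonically along rays. For large $R$, the free orbits near $a$ with $x>R$ therefore form a component of $\Phi^{-1}\{x>R\}$, on which $g/g_0$ is bounded. By proposition \ref{propGlobal} it is a box $(R,\infty)\times J$.

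The metric $g/|K_1|_g^2$ is smooth near $a$, and it equals
\begin{equation}\label{eqFunnel}
\frac{g_0}{A}=dt_1^2+ds^2+\varphi^2\gamma,\qquad ds=-\frac{dx}{A},\quad\varphi=A^{-1/2},\quad\gamma=\frac{dy^2}{B}+B\,dt_2^2.
\end{equation}
For this metric $K_1$ is parallel. Let $Z$ be the orthogonal hypersurface through $a$. On $Z\setminus\{a\}$ the function $s$ has unit gradient, and its gradient lines run into $a$ as $x\to\infty$. So $s$ has a finite limit at $a$. If we take this limit to be $0$, then $s$ is the distance from $a$.

Hence $ds^2+\varphi(s)^2\gamma$ is the metric of $Z$ in geodesic polar coordinates. Letting $s\to0$ shows that $\gamma$ is a round metric, of curvature $k=-B''/2$. Its poles give the two ends of $J$, which are edges by lemma \ref{lemEdge}. A rotationally symmetric metric of this form is smooth at $s=0$ exactly when $\varphi$ extends to a smooth odd function with $\varphi'(0)=\sqrt k$. This gives (5).

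Conversely, in model (5) the two normals are $\pm n$, and $\gamma$ is a round sphere when $n$ has period $2\pi$. So \eqref{eqFunnel} is smooth on the product of $\R$ and a $3$-ball. The filled model is the quotient by $\Lambda/\mathbb Zn$.
\end{proof}

\begin{lemma}
If $\psi_+(a)=\psi_-(a)=0$ and $a$ is fixed, then $a$ fills a flat end. Conversely, $g_0/(x+y)^2$ is smooth on the filled model (6).
\end{lemma}
\begin{proof}
Rescale $g$ so that $f_+\sim r^2$, and put $z=\iota(w)$. By lemma \ref{lemZeros},
$$g_+=|dz|^2+O(1/|z|),\qquad\omega_+=\beta+O(1/|z|),$$
and each derivative of the errors gains a factor $1/|z|$. In particular the curvature of $g_+$ tends to zero at $a$. The form $\beta$ is invariant under the torus, so it is the standard form on $\C^2$ for suitable signs of $n_1,n_2$. Hence
$$d\mu^+_{n_i}=\tfrac12d|z_i|^2+O(1).$$
Since $Q(\mu^+)=f_-^2/f_+^2$ is bounded, a leading homogeneous part of $Q$ of positive degree would vanish on an open cone. So $Q$ is constant and the structure has product type.

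The linear parts of $K_1,K_2$ at $a$ are everywhere orthogonal, so they are multiples of $n_1,n_2$ in some order. After a symmetry, $K_i=n_i$. Then $x+y\to\infty$ at $a$, monotonically along rays. As in the previous proof, proposition \ref{propGlobal} identifies the free orbits near $a$ with $\{x+y>R\}\cap(I\times J)$. Both $I$ and $J$ are unbounded above.

The two factors of $g_0=g_+$ have curvatures $-A''(x)/2$ and $-B''(y)/2$. Fixing one variable and letting the other tend to infinity gives $A''=B''=0$. Since $A=|z_1|^2+O(|z|)$, we have $A'=2$, and likewise $B'=2$. After translations, $A=2x$ and $B=2y$. The loci $z_i=0$ are edges by lemma \ref{lemEdge}, so $I=J=(0,\infty)$. This is model (6).

In that model $g_0$ is the flat metric outside a ball in $\C^2/\Gamma$, where $\Gamma=\Lambda/\langle n_1,n_2\rangle$, and $2(x+y)$ is the squared radius. Inversion shows that $g_0/(x+y)^2$ extends smoothly over the point at infinity, which proves the converse. It remains to see that this metric is smooth at $a\in M$. By continuity the Weyl tensor of $g$ vanishes near $a$. So by Liouville's theorem the inverted flat coordinates extend to a conformal chart at $a$.
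\end{proof}

\subsection{Classification results}

\begin{proof}[Proof of theorem \ref{thmAll}]
The first assertion was proved in section 2. Given $N$, fill in all its model ends. Identify two added points when the identity of $N$ extends to an isomorphism of invariant neighbourhoods taking one to the other. By section \ref{secLocal}, the resulting space $\hat N$ is locally a conformal orbifold.

We claim that $\hat N/\T$ is Hausdorff. Along a sequence of free orbits tending to an added orbit, either $AB\to0$ or $\mu^+$ leaves every compact subset of $\Delta$. So the sequence has no limit in $S$.

Suppose that it tends to two added orbits. By shrinking the models, we may assume that each of these lies on the edge of a model (1) or is the distinguished orbit of a model (2)--(6). After passing to a subsequence and applying a deck transformation, the sequence lies in both model ends in $\tilde S$. These are sections of $\Phi$ over convex sets. So they agree over the intersection of those sets, and so do their functions $A$ and $B$.

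For a given type, the behaviour of $(x,y)$ along the sequence distinguishes (1)--(3) from (4)--(6). A model (1)--(3) is determined near the limit of $(x,y)$ by which of $A,B$ tend to zero, and by the side of each edge on which the sequence lies. In (4) and (5), the sequence determines the collapsed side, and the quadratic polynomial determines the two edges. Model (6) is distinguished from (5) by both functions being affine, and they determine it up to the choice of $R$. In every case the two models coincide near the added orbits, so these orbits have been identified. This proves the claim.

It follows that $\hat N$ is Hausdorff and that the action is proper. Countably many models cover $\hat N\setminus N$. Indeed, the sides which are not filled can be placed at rational positions, and a model end is determined by its kind, these positions and one of its points.

If $M$ is a completion with $M^0=N$, section \ref{secLocal} gives a conformal local isomorphism $M\to\hat N$ extending the identity of $N$. It is injective because $N$ is dense and $M$ is Hausdorff.

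Conversely, let $M$ be an invariant open set between $N$ and $\hat N$. Since $M\setminus N$ has codimension at least two, $M$ is the Cauchy completion of $N$ for every complete metric on $M$. To construct one, patch the reference metrics into an invariant metric $g'$ in the conformal class. Choose a smooth invariant function $\rho$ which is proper on $M/\T$. Then $\rho$ is Lipschitz for $(1+|d\rho|^2_{g'})g'$, so this metric is complete (compare \cite{NO}).
\end{proof}

\begin{proof}[Proof of theorem \ref{thmCompact}]
Let $M$ be compact. Then $\T$ is compact, since it acts properly. Theorem \ref{thmEmbed} identifies $\tilde S$ with $\D\cap(I\times J)$. A segment in $I\times J$ running from this set to $\partial\D$ would contradict lemma \ref{lemKey}, because $g/g_0$ is bounded. So $I\times J\subseteq\D$. In the elliptic type such a box is bounded, and so in all types $M^0=I\times J\times\T$.

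Let $x_j$ tend to an end of $I$, and fix $y_0\in J$. The orbits $(x_j,y_0)$ accumulate at an orbit outside $M^0$. Since $y$ and $B$ are constant along the sequence, the model there is either an edge $\{x=x_0\}$, or one of (4)--(6) collapsing this end of $I$. In the second case the range of $y$ in the model is all of $J$, since $B$ vanishes at each finite end of that range. The ends of $J$ are treated in the same way. Finally, consider a sequence tending to a point of $\partial\D$ where two edges meet. It also accumulates in $M$, and the only possible model is a folded corner.

Conversely, suppose that the conditions hold. Every point of the closed box in $[-\infty,\infty]^2$ then has a neighbourhood whose intersection with $I\times J$ is relatively compact in $\hat N/\T$. So $\hat N$ is compact. As it is connected, it is its own only non-empty compact open subset. Theorem \ref{thmAll} completes the proof.
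\end{proof}

\begin{proof}[Proof of corollary \ref{corManifolds}]
By theorem \ref{thmCompact}, $M/\T$ is a closed disc and the action is free over its interior. The fixed points come from the models (2), (4) and (6), which use up one, two and three vertices of the box respectively. So there are at most four fixed points.

If there are four, all are corners. Then $(M,g_+,J_+)$ is a toric K\"ahler surface whose polytope is a quadrilateral, that is, a Hirzebruch surface. If there are three or two, then $M$ is $\mathbb{CP}^2$ or $S^4$ by Orlik and Raymond \cite{OR}. Exactly one is impossible, since the isotropy circle is constant between fixed points and changes at each of them. If there are none, the whole boundary has the same isotropy circle. The weighted orbit space is then that of $S^1\times S^3$, and it determines $M$ \cite{OR}.

The Hirzebruch surfaces carry toric K\"ahler metrics of product or Calabi type \cite{ACG2}. The other three manifolds appear in examples \ref{exStandard} and \ref{exHopf}.
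\end{proof}

\subsection{Examples}

\begin{ex}\label{exStandard}
Take the parabolic type with $J=(-1,0)$, and let $\Lambda$ be generated by the normals. For $I=(0,1)$ and $A(z)=-B(z)=z-z^3$, the normals are $(0,-2)$, $(-1,1)$ and $(1,1)$. There are three corners and one folded corner, and $\hat N=\mathbb{CP}^2$. For $I=(0,\infty)$ and $A(z)=-B(z)=z+z^2$, the normals are $(0,-2)$ and $(2,2)$. There is one corner, one folded corner and one conical end, and $\hat N=S^4$.
\end{ex}

\begin{ex}\label{exHopf}
Take the hyperbolic type with
$$I=J=(-1,1),\qquad A=1-x^4,\qquad B=1-y^4.$$
All four normals are $\pm(\frac12,\frac12)$. Let $\Lambda$ be any lattice in which this vector is primitive. All four vertices lie on the folds $y=\pm1/x$, along which $-dy^2/(1-y^4)=dx^2/(1-x^4)$. So all four are folded corners, and $\hat N=S^1\times S^3$. The functions $A$ and $B$ may be changed freely on compact subsets of $(-1,1)$, provided that they stay positive.

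Each of $\psi_\pm$ vanishes on two circles, so $g_0$ and $g_\pm$ do not extend. In this type $g_p=\ell^{-2}g_+$ with $\ell$ linear in $\mu^+$, so every $g_p$ is singular at $x=y=0$.
\end{ex}

\begin{ex}\label{exWild}
Let $S$ be any connected surface immersed in $\D$, and put $A=B=1$. By theorem \ref{thmAll}, $S\times\T$ has a complete invariant metric in its conformal class. So the embedding theorem fails for unrestricted $g$, even in the regular types.
\end{ex}

\begin{ex}\label{exCorrect}
In the $\mathbb{CP}^2$ of example \ref{exStandard}, replace $B$ by $B/2$ and keep $\Lambda$. All normals still lie in $\Lambda$, and the conditions of \cite[Theorem 1.1]{Dixon} hold for $g_+$. However, $F'$ now jumps at the origin. The $g_+$-completion is compact, so by theorem \ref{thmCompact} it is not a Riemannian orbifold.

In the other direction, take the parabolic type with $A=x^2-4$ on $(2,\infty)$ and $B=1-y^2$ on $(-1,1)$. The three normals are rational, and we let them generate $\Lambda$. Then $g_-$ is smooth on the compact orbifold $\hat N$. The side $x=\infty$ is at finite distance. In the coordinate $1/x$ the transformed function $A$ has a double zero there, so this side has no normal, contrary to the second condition of that theorem.
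\end{ex}

\section{Application: complete $4$-manifolds with a generic Killing $2$-form}\label{secKilling}

Let $\psi=\psi_++\psi_-$ be a $*$-Killing $2$-form on a connected oriented Riemannian $4$-manifold, so that $\nabla_V\psi=\alpha\wedge V^\flat$ for all $V$. Put
$$f_\pm=|\psi_\pm|/\sqrt2,\qquad X=\tfrac12(f_++f_-),\qquad Y=\tfrac12(f_+-f_-).$$
We call $\psi$ \emph{generic} if $dX\wedge dY$ does not vanish identically.

We use the following facts from \cite[sections 2--4]{GM}. A generic $\psi$ determines two commuting Killing fields $K_1,K_2$ on $M$ which preserve it. On a dense open set there are local coordinates $(X,Y,t_1,t_2)$ with $K_i=\partial/\partial t_i$ in which, for $\tau(z)=dt_1+z^2dt_2$,
\begin{equation}\label{eqKilling}
\begin{aligned}
g&=(X^2-Y^2)\Big(\frac{dX^2}{A(X)}+\frac{dY^2}{B(Y)}\Big)+\frac{A(X)\tau(Y)^2+B(Y)\tau(X)^2}{X^2-Y^2},\\
\psi&=2X\,dX\wedge\tau(Y)+2Y\,dY\wedge\tau(X).
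\end{aligned}
\end{equation}
Conversely, \eqref{eqKilling} always defines a generic $*$-Killing form on $\{X>|Y|\}$. The underlying ambitoric structure is hyperbolic, with $(x,y)=(1/X,Y)$, and
$$g=(X^2-Y^2)g_0=(\mu_1^\pm)^{-2}g_\pm.$$

In this section $A$ and $B$ refer to the coordinates $X,Y$. Consider \eqref{eqKilling} on $(a_1,a_2)\times(b_1,b_2)\times\T$, where $-a_1\le b_1<b_2\le a_1<a_2\le\infty$. An edge at the value $z$ has normal $2(z^2,-1)/A'(z)$ or $2(-z^2,1)/B'(z)$. Two edges meeting at $(a_1,\pm a_1)$ form a folded corner when $A(z)$, for $z\geq a_1$, and $-B(\pm z)$, for $z\le a_1$, join to a smooth function. The conditions in theorem \ref{thmKilling} are these.
\begin{itemize}
\item[(K1)] Each finite side is an edge, or else $\int dX/\sqrt A$ (respectively $\int dY/\sqrt B$) diverges there. If $a_2=\infty$, then $\int^\infty X\,dX/\sqrt A$ diverges.
\item[(K2)] If $|b_j|=a_1$, then $(a_1,b_j)$ is a folded corner, or else at least one of $\int\sqrt{(X-a_1)/A}\,dX$ and $\int\sqrt{|Y-b_j|/B}\,dY$ diverges at this vertex.
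\item[(K3)] All normals are primitive in $\Lambda$. The normals of two edges which meet in $\{X>|Y|\}$ form a basis of $\Lambda$.
\end{itemize}

\begin{proof}[Proof of theorem \ref{thmKilling}]
Let $M$ be complete, and let $\T$ be the closure in its isometry group of the group generated by $K_1,K_2$. This abelian group acts effectively and properly, so its principal orbits are free. It preserves $X$ and $Y$, so it has dimension two. The zeros of $\psi_\pm$ are curves and points, by the proof of lemma \ref{lemZeros}. On their complement, the formulas for $\mu^\pm$ in terms of $X,Y$ hold by continuity. So $M$ is an ambitoric completion.

Theorem \ref{thmEmbed} applies with $U$ corresponding to $\{X>|Y|\}$. As in the proof of theorem \ref{thmCompact}, lemma \ref{lemKey} shows that $I\times J$ lies in $U$. So $M^0$ is of the form above.

The functions $X$ and $Y$ are continuous on $M$. By theorem \ref{thmAll}, the other orbits therefore lie over edges, corners and folded corners with $X<\infty$. Conversely, $g=(\mu_1^\pm)^{-2}g_\pm$ is smooth at all such orbits, and $\psi$ extends over them by lemma \ref{lemExtend}. They are all regular exactly when (K3) holds.

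A curve of finite length converges in the closed box, because each crossing of a compact subinterval of $I$ or $J$ costs a definite length. So it remains to show that (K1) and (K2) hold if and only if no curve of finite length tends to any other boundary point.

Put $du=dX/\sqrt A$ and $dv=dY/\sqrt B$. The metric on the box is $(X^2-Y^2)(du^2+dv^2)$. Away from the vertices with $X=|Y|$ it is comparable to $X^2(du^2+dv^2)$, which gives (K1).

Near such a vertex it is comparable to $(P+R)(du^2+dv^2)$, where $P=X-a_1$ and $R=|Y-b_j|$. By the Cauchy--Schwarz inequality, the length element of this metric is at least
$$\sqrt P\,|du|+\sqrt R\,|dv|,$$
with equality along the curves $|du|/\sqrt P=|dv|/\sqrt R$. Under (K1), both $\int du/\sqrt P$ and $\int dv/\sqrt R$ diverge at the vertex, so there are such curves tending to it. Hence the vertex is reached in finite length exactly when both integrals in (K2) converge. This gives (K2).
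\end{proof}

\appendix
\section{Appendix: toric boundary conditions}

Let $a$ be a point of a toric K\"ahler $4$-orbifold whose isotropy is generated by the rotations $n_i\in\Lambda$, where $1\le i\le m$ and $m\in\{1,2\}$. Put $\mu_0=\mu(a)$ and $\ell_i=\langle\mu-\mu_0,n_i\rangle$. For suitable signs of the $n_i$, the symplectic slice theorem identifies the orbit space near $a$ with a neighbourhood of $\mu_0$ in $C=\{\ell_i\ge0\}$. It identifies smooth invariant functions with smooth functions on $C$ \cite{LT}. On the free orbits, the metric is
\begin{equation}\label{eqToric}
\langle d\mu,H^{-1}d\mu\rangle+\langle dt,H\,dt\rangle.
\end{equation}
The following is the local form of \cite[Proposition 1]{ACGT}. That result is stated for compact orbifolds, so we recall the argument.

\begin{lemma}\label{lemToric}
A K\"ahler metric \eqref{eqToric}, defined over the interior of $C$ near $\mu_0$, extends smoothly over the boundary with isotropy generators $n_i$ if and only if $H$ is smooth on $C$, is non-zero at boundary points other than a vertex, and satisfies
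$$H(n_i,\cdot)=0,\qquad dH(n_i,n_i)=2\,d\ell_i\qquad\text{on }\{\ell_i=0\}.$$
\end{lemma}
\begin{proof}
Suppose that the metric extends. The entries of $H$ are smooth invariant functions, and $H$ vanishes only at fixed points. If $r$ is the distance from the zero set of $n_i$, then $|n_i|^2\sim r^2$ and $\ell_i\sim r^2/2$. This gives the equations.

For the converse, complete $n_1$ to a basis of $\ft$ if $m=1$. The flat metric on $\C\times\R^2$ or $\C^2$ corresponds to $H_0=\operatorname{diag}(2\ell_1,1)$ or $\operatorname{diag}(2\ell_1,2\ell_2)$. The conditions say that $H=H_0+H_0EH_0$, where $E$ is smooth and $1+EH_0$ is invertible near $\mu_0$. So \eqref{eqToric} differs from the flat metric by
$$-\langle d\mu,(1+EH_0)^{-1}E\,d\mu\rangle+\langle H_0\,dt,EH_0\,dt\rangle.$$
This is smooth, since $H_0\,dt$ is. The extension is non-degenerate because it is compatible with the standard symplectic form. Now divide by $\Lambda/\langle n_i\rangle$.
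\end{proof}

\end{document}
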